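\documentclass[a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\WP}{WP}

\title{A short proof that the word problem of the integers is not EDT0L}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bishop, Elder, Evetts, Gallot and Levine showed that the infinite cyclic group does not have EDT0L word problem.
We give a short, self-contained proof of their theorem, which works directly with an arbitrary grammar and an arbitrary generating set, and rests on a pigeonhole argument about the ruler sequence.
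Together with Gromov's theorem on polynomial growth, the same method shows that every finitely generated group with EDT0L word problem is finite, as conjectured by Ciobanu, Elder and Ferov.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{word problem} $\WP(G,X)$ of a group $G$ consists of the words over a finite generating set $X$ that represent the identity, and its complexity as a language often determines the structure of $G$.
Regular word problems belong precisely to the finite groups~\cite{Anisimov}, one-counter word problems to the virtually cyclic groups~\cite{Herbst}, and context-free word problems to the virtually free groups~\cite{MullerSchupp}.
For EDT0L languages, Ciobanu, Elder and Ferov conjectured that only finite groups occur~\cite[Conjecture~8.2]{CEF}.
The first case to consider was settled by Bishop, Elder, Evetts, Gallot and Levine~\cite{BEEGL}, who built on Gallot's thesis~\cite[Chapter~8]{Gallot}.

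\begin{theoremx}[\cite{BEEGL}]\label{thm:main}
There is no finite monoid generating set $X$ of $\mathbb Z$ for which $\WP(\mathbb Z,X)$ is EDT0L.
\end{theoremx}

The proof in~\cite{BEEGL} uses string transducers to reduce to grammars of finite index, converts these into multiple context-free grammars in a normal form, and then carries an inequality through a long case analysis.
Our purpose is to give a proof that needs none of these steps.
It consists of two short lemmas and a padding argument, and it quotes no earlier result.

We then turn to other groups.
We recover the corollary drawn in~\cite{BEEGL}, and use the same two lemmas to deal with the torsion groups that were left open there.

\begin{theoremx}[\cite{BEEGL}]\label{thm:torsion}
A finitely generated group with EDT0L word problem has no element of infinite order.
\end{theoremx}

\begin{theoremx}\label{thm:finite}
Every finitely generated group with EDT0L word problem is finite.
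\end{theoremx}

Several of our ingredients come from earlier work.
Padding a word so that its repeated factors carry little information is an idea of Latteux~\cite{Latteux} (see also~\cite[Section~3]{BEEGL}).
Both the use of spliced derivations to bound the imbalance of a partial derivation, and the choice of a counterexample with ascents at every scale but only short descents, are found in~\cite[Section~7]{BEEGL}.

The closest combinatorial work concerns the Dyck language $D_1$ of well-formed words in one pair of brackets.
Rozoy~\cite{Rozoy} stated that $D_1$ is not EDT0L.
Chistikov and Vyalyi~\cite{CV}, who report that the finite-index argument of that paper appears to be flawed, proved lower bounds for a \emph{re-pairing} game on Dyck words.
The erasures of Section~\ref{sec:counterexample} are a relaxation of their game, and their proof, like ours, finds long runs inside long factors and balances the signs erased over a period of time.
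However, it uses the rule that each opening bracket is paired with a closing bracket to its right, which is not available for $\mathbb Z$.
What we add is an argument by nested time intervals (Lemma~\ref{lem:ruler}), and a way to apply it without transforming the grammar (Lemma~\ref{lem:chain}).
Our proof also covers $D_1$ (Remark~\ref{rem:dyck}).

Section~\ref{sec:edt0l} describes EDT0L derivations, Section~\ref{sec:counterexample} constructs the counterexample, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:other}, on which Theorem~\ref{thm:main} does not depend, contains the proofs of Theorems~\ref{thm:torsion} and~\ref{thm:finite}.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

At each stage of a derivation, consider the part of the final word that will be produced by nonterminals which currently occur exactly once.
This part is a union of boundedly many intervals, and it shrinks with time.
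If the word is suitably padded, then it shrinks slowly and its sum stays bounded.
Thus a grammar for $\WP(\mathbb Z,X)$ gives a way to erase any balanced word of signs gradually, keeping the remainder almost balanced and in boundedly many pieces.

Now take a word in which any factor with many minus signs contains a long run of plus signs.
While one long run is being erased, many minus signs must be erased as well, and so the whole of some shorter run is erased during that period.
The same applies to the shorter run, and so on.
At some moment, then, many runs are partly erased at once, and the remainder has too many pieces.

\subsection{Notation}

A \emph{monoid generating set} of $G$ is a finite alphabet $X$ with a surjective homomorphism $X^*\to G$, written $w\mapsto\overline w$.
The empty word is $\varepsilon$, the length of $w$ is $|w|$, and $|w|_v$ counts the occurrences of the letter $v$ in $w$.
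Endomorphisms act on the right.
The \emph{positions} of $w$ are $1,\dots,|w|$.
An \emph{interval} is a possibly empty set of consecutive positions, and it \emph{spells} a factor of $w$.

\section{EDT0L languages}\label{sec:edt0l}

We use the same definition as~\cite{BEEGL}.

\begin{definition}
An \emph{EDT0L grammar} $(X,V,I,H)$ consists of disjoint alphabets $X$ of \emph{terminals} and $V$ of \emph{nonterminals}, an initial symbol $I\in V$, and a finite set $H$ of endomorphisms of $(X\cup V)^*$, called \emph{tables}, which fix every terminal.
Its \emph{sentential forms} are the words $I\cdot\alpha$ with $\alpha\in H^*$.
Those which lie in $X^*$ make up its language, and a language that arises in this way is \emph{EDT0L}.
\end{definition}

Given a word $w$, we call a word \emph{minor} if it has length at most one, or occurs at least twice as a factor of $w$.

\begin{lemma}\label{lem:chain}
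For each EDT0L language $L$ there is a constant $k\geq1$ with the following property.
For every $w\in L$ there are sets $\{1,\dots,|w|\}=U_0\supseteq U_1\supseteq\dots\supseteq U_n=\emptyset$ such that
\begin{enumerate}
\item\label{item:step} each $U_{t-1}\setminus U_t$ is a union of at most $k$ intervals that spell minor words; and
\item\label{item:splice} each $U_t$ is a disjoint union of at most $k$ intervals, and the words spelt by these intervals, each used once, can be concatenated in some order with at most $k$ minor words to form a word of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X,V,I,H)$ be a grammar for $L$.
The \emph{profile} of a sentential form $s$ is the function $v\mapsto\min(|s|_v,2)$ on $V$.
For each of the finitely many profiles that occur, fix one sentential form with that profile.
Let $k$ be an upper bound for the lengths of these forms, for $|V|$, and for the numbers $|V|\,|v\cdot h|$ with $v\in V$ and $h\in H$.

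Let $w=I\cdot h_1\cdots h_n$, and put $s_t=I\cdot h_1\cdots h_t$ and $\beta_t=h_{t+1}\cdots h_n$.
Since $w=s_t\cdot\beta_t$, the positions of $w$ are divided into intervals, which we call \emph{$t$-blocks}: each occurrence of a letter $z$ in $s_t$ has a block spelling $z\cdot\beta_t$.
Call a nonterminal \emph{solitary} in $s_t$ if it occurs there exactly once, and let $U_t$ be the union of the $t$-blocks of the solitary nonterminals.
Then $U_0$ contains every position and $U_n$ is empty.
Every other $t$-block comes from a terminal or a repeated nonterminal, and so spells a minor word.

A solitary nonterminal of $s_t$ must be produced by a solitary nonterminal of $s_{t-1}$, because $h_t$ fixes terminals and rewrites equal letters in the same way.
Hence $U_t\subseteq U_{t-1}$.
The set $U_{t-1}$ consists of at most $k$ of the $t$-blocks, and those which are not part of $U_t$ spell minor words.
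This proves~(\ref{item:step}).

Let $s$ be the fixed sentential form with the same profile as $s_t$.
Every nonterminal of $s$ occurs in $s_t$, so $s\cdot\beta_t$ lies in $X^*$, and therefore in $L$.
The solitary nonterminals of $s$ are those of $s_t$, and they contribute to $s\cdot\beta_t$ the words spelt by the blocks of $U_t$, once each.
Each of the other letters of $s$ contributes a minor word.
As $|s|\leq k$, this proves~(\ref{item:splice}).
\end{proof}

\section{The counterexample word}\label{sec:counterexample}

We identify the signs $+$ and $-$ with $1$ and $-1$.
A word of signs $e=e_1\cdots e_N$ is a \emph{Dyck word} if its sum is zero and none of its prefixes has negative sum.
For a set $S$ of positions, we write $e(S)=\sum_{i\in S}e_i$.

\begin{definition}
A \emph{$K$-erasure} of $e$ is a chain $\{1,\dots,N\}=S_0\supseteq S_1\supseteq\dots\supseteq S_n=\emptyset$ in which
\begin{enumerate}[label=(E\arabic*)]
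\item\label{E1} each $S_t$ is a union of at most $K$ intervals;
\item\label{E2} each $S_{t-1}\setminus S_t$ has at most $K$ elements; and
\item\label{E3} $|e(S_t)|\leq K$ for each $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ruler}
For each integer $K\geq1$ there is a Dyck word that has no $K$-erasure.
\end{lemma}

\begin{proof}
Define $r_0=K+1$ and $r_{j+1}=2K(2^{r_j+1}+2)$, and put $m=r_{2K}-1$.
Let $\nu(i)$ be the exponent of the largest power of $2$ dividing $i$, so that $\nu$ is the ruler sequence $0,1,0,2,0,1,0,3,\dots$, and let
\[
  e=({+}^{m+1}\,{-})\,({+}^{\nu(1)}\,{-})\,({+}^{\nu(2)}\,{-})\cdots({+}^{\nu(2^m-1)}\,{-}).
\]
If $\delta(i)$ is the number of ones in the binary expansion of $i$, then $\nu(i)-1=\delta(i-1)-\delta(i)$.
So the prefix of $e$ ending at the $(i+1)$-st minus sign has sum $m-\delta(i)$, and $e$ is a Dyck word.

A \emph{run} is a maximal interval of plus signs.
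Among any $2^{r+1}$ consecutive positive integers there is one with $\nu(i)=r$.
Hence, for each $r\geq1$,
\begin{equation}\label{eq:ruler}
  \text{an interval with more than $2^{r+1}$ minus signs contains a run of length exactly $r$.}
\end{equation}

Suppose that $(S_t)$ is a $K$-erasure of $e$.
The \emph{lifespan} of a run $R$ is $[p,q]$, where $p$ is the last time at which $R\subseteq S_p$, and $q$ is the first time at which $R\cap S_q=\emptyset$.
We claim that if $R$ has length $r_{j+1}$, then there is a run of length $r_j$ whose lifespan is contained in $[p,q]$.

Indeed, the set $D=S_p\setminus S_q$ contains $R$, and $|e(D)|\leq2K$ by~\ref{E3}.
So $D$ has at least $r_{j+1}-2K=2K(2^{r_j+1}+1)$ minus signs.
By~\ref{E1}, $D$ is a union of at most $2K$ intervals, and one of them must have more than $2^{r_j+1}$ minus signs.
By~\eqref{eq:ruler}, it contains a run of length $r_j$.
This run lies in $S_p$ and misses $S_q$, which proves the claim.

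Starting from the initial run of $e$, we obtain runs $R_{2K},\dots,R_1,R_0$ with $|R_j|=r_j$, each with its lifespan contained in that of the one before.
They are disjoint, since their lengths are distinct.
As $|R_0|>K$, condition~\ref{E2} provides a time $t$ strictly inside the lifespan of $R_0$, and hence strictly inside all of these lifespans.
Each of the $2K+1$ runs then contains a pair of adjacent positions of which exactly one lies in $S_t$.
By~\ref{E1} there are at most $2K$ such pairs, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Suppose that a word $w$ is factorised into nonempty words $w_1,\dots,w_N$, which we call \emph{cells}.
For a set $U$ of positions of $w$, let $U^\flat$ be the set of those $i$ for which the first position of the cell $w_i$ lies in $U$.
The map $U\mapsto U^\flat$ takes intervals to intervals, and preserves unions and differences.

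\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L=\WP(\mathbb Z,X)$ is EDT0L, and let $k$ be as in Lemma~\ref{lem:chain}.
Choose letters $x,y\in X$ with $\overline x>0>\overline y$, and positive powers $a$ of $x$ and $b$ of $y$ such that $\overline a+\overline b=0$.
For $f\in X^*$ put $\Delta(f)=\overline f/\overline a$.
Then $\Delta$ is additive, vanishes exactly on $L$, and has $\Delta(a)=1$ and $\Delta(b)=-1$.
Fix an integer $d\geq5$ with $|\Delta(z)|\leq d$ for all $z\in X$, and put $K=k(d+3)$.

Let $e=e_1\cdots e_N$ be a Dyck word with no $K$-erasure, and define
\[
  w=w_1w_2\cdots w_N,\qquad\text{where}\quad w_i=a^{2+e_i}\,b^2\,(ab)^i.
\]
We have $\Delta(w_i)=e_i$, so $w\in L$.
We make two observations about an interval $J$ of $w$ that spells a word $f$.
\begin{enumerate}[label=(\alph*)]
\item\label{obs:a} \emph{If $f$ is minor, then $|J^\flat|\leq2$.}
Otherwise $J$ contains two consecutive cells $w_i$ and $w_{i+1}$, so $f$ has the factor $b^2(ab)^ia^{2+e_{i+1}}b^2$.
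This factor occurs only once in $w$, because $b^2$ occurs only at the displayed places, and the number of letters $y$ between two consecutive occurrences of $b^2$ determines $i$.

\item\label{obs:b} \emph{We have $|\Delta(f)-e(J^\flat)|\leq3$.}
Extending $J$ to the end of a cell gives an equation $f\sigma'=\sigma\prod_{i\in J^\flat}w_i$, where $\sigma$ and $\sigma'$ are possibly empty suffixes of cells.
The value of $\Delta$ on any such suffix lies between $-2$ and $1$.
\end{enumerate}
By~\ref{obs:a}, \ref{obs:b} and the choice of $d$, every minor word $f$ has $|\Delta(f)|\leq d$.

Let $(U_t)$ be the chain given by Lemma~\ref{lem:chain} for $w$, and put $S_t=U_t^\flat$.
Each $S_t$ is a union of at most $k$ intervals.
By Lemma~\ref{lem:chain}(\ref{item:step}) and~\ref{obs:a}, each $S_{t-1}\setminus S_t$ has at most $2k$ elements.
Finally, let $f_1,\dots,f_r$, with $r\leq k$, be the words spelt by the intervals of $U_t$ in Lemma~\ref{lem:chain}(\ref{item:splice}).
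Together with at most $k$ minor words they form a word on which $\Delta$ vanishes, so $|\Delta(f_1)+\dots+\Delta(f_r)|\leq kd$.
By~\ref{obs:b}, it follows that $|e(S_t)|\leq kd+3k=K$.
Thus $(S_t)$ is a $K$-erasure of $e$, a contradiction.
\end{proof}

\begin{remark}\label{rem:dyck}
The proof uses only that $L$ is an EDT0L subset of $\WP(\mathbb Z,X)$ which contains $w$.
When $X=\{1,-1\}$ and $a,b$ are its two letters, $w$ is itself a Dyck word.
Hence no language $L$ with $D_1\subseteq L\subseteq\WP(\mathbb Z,\{1,-1\})$ is EDT0L.
\end{remark}

\section{Other groups}\label{sec:other}

\subsection{Changing generators}

The next lemma is known.
It follows from the closure of EDT0L languages under deterministic string transducers, which is due to Engelfriet (see~\cite[Sections~4 and~5]{BEEGL}).
We include the standard construction for completeness.

\begin{lemma}\label{lem:generators}
Let $G$ be an infinite group for which $\WP(G,X)$ is EDT0L, and let $Y$ be a nonempty alphabet whose letters represent elements of $G$.
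Then $\{u\in Y^*\mid\overline u=1\}$ is EDT0L.
\end{lemma}

\begin{proof}
As $G$ is infinite, $|X|\geq2$.
Assign to the letters $y\in Y$ distinct nonempty words over $X$ of a common length, and extend each to a word $\psi(y)$ that represents $\overline y$.
This defines a homomorphism $\psi\colon Y^*\to X^*$, and the language in question is $\psi^{-1}(\WP(G,X))$.
Let $Q$ be the set of proper prefixes of the words $\psi(y)$.
No $\psi(y)$ is a prefix of another, so a word can be written in at most one way as $\psi(u)q$ with $u\in Y^*$ and $q\in Q$.
We call $q$ its \emph{remainder}.

Let $(X,V,I,H)$ be a grammar for $\WP(G,X)$.
A \emph{$(q,q')$-decoding} of a word $f_0v_1f_1\cdots v_rf_r$, where $f_i\in X^*$ and $v_i\in V$, is a word
\[
  u_0\,[q_1,v_1,q_1']\,u_1\cdots[q_r,v_r,q_r']\,u_r\qquad(u_i\in Y^*,\ q_i,q_i'\in Q)
\]
such that $q_i'f_i=\psi(u_i)q_{i+1}$ for $0\leq i\leq r$, where $q_0'=q$ and $q_{r+1}=q'$.
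A word has only finitely many decodings.
Form a grammar over $Y$ whose nonterminals are the triples $[q,v,q']$ and a symbol $\mathfrak d$, with initial symbol $[\varepsilon,I,\varepsilon]$.
For each $h\in H$, include every table that fixes $\mathfrak d$ and sends each $[q,v,q']$ either to $\mathfrak d$ or to a $(q,q')$-decoding of $v\cdot h$.

By induction, every new sentential form without $\mathfrak d$ is an $(\varepsilon,\varepsilon)$-decoding of an old one.
So every word $u$ generated by the new grammar has $\psi(u)\in\WP(G,X)$.
Conversely, let $\psi(u)=I\cdot h_1\cdots h_n$, and define $s_t$ and $t$-blocks as in the proof of Lemma~\ref{lem:chain}.
Label each occurrence of a nonterminal in $s_t$ with the remainders of the prefixes of $\psi(u)$ that end just before its block and at the end of its block.
This yields decodings $s_t'$ of $s_t$, with $s_0'=[\varepsilon,I,\varepsilon]$ and $s_n'=u$.
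The remainders inside a block are determined by the remainder at its start and the word that it spells.
Hence equal triples are replaced by equal decodings in passing from $s_{t-1}'$ to $s_t'$, and a single table performs this step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
If $g$ had infinite order, then Lemma~\ref{lem:generators} with $Y=\{g,g^{-1}\}$ would show that $\WP(\mathbb Z,\{1,-1\})$ is EDT0L, contrary to Theorem~\ref{thm:main}.
\end{proof}

\subsection{Torsion groups}

Gromov's theorem~\cite{Gromov} states that a finitely generated group is virtually nilpotent if the number of its elements of length at most $\ell$ is bounded by a polynomial in $\ell$.
In a group that grows faster than this, we can label the brackets of a Dyck word by elements which are so independent that only matching brackets can cancel.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
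Suppose that $G$ is infinite and has EDT0L word problem.
Let $Y\subseteq G$ be a finite symmetric generating set containing $1$, and let $B(\ell)$ be the set of elements represented by words in $Y^\ell$.
By Theorem~\ref{thm:torsion}, $G$ is a torsion group.
A finitely generated, virtually nilpotent torsion group is finite, so by Gromov's theorem $|B(\ell)|$ is not bounded by any polynomial in $\ell$.

Let $c\notin Y$ be a further letter representing $1$.
By Lemma~\ref{lem:generators}, the language $L=\WP(G,Y\cup\{c\})$ is EDT0L.
Let $k$ be as in Lemma~\ref{lem:chain}, and let $e=e_1\cdots e_N$ be a Dyck word with no $2k$-erasure.
Match the signs of $e$ as brackets, and write $i'$ for the position matched with $i$.

\medskip
\noindent\underline{Step 1}: labelling the brackets.
Put $M=\bigl((N\ell)^2+|Y|\bigr)^{2k+1}$, where $\ell\geq1$ is chosen so that $|B(\ell)|>NM$.
Fix a spelling in $Y^\ell$ for each element of $B(\ell)$.
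Independently for each matched pair $i<i'$, let $u_i$ spell a uniformly random element of $B(\ell)$, and let $u_{i'}$ be the formal inverse of $u_i$.
The word $u=u_1\cdots u_N$ represents $1$.

Call $i$ \emph{dependent} if $\overline{u_i}^{\,-1}$ is represented by a product of at most $2k+1$ words, each of which is a letter of $Y$ or a factor of $u$ that overlaps neither $u_i$ nor $u_{i'}$.
Once the choices for all other pairs have been made, such products represent at most $M$ elements, while $\overline{u_i}^{\,-1}$ is uniformly distributed on $B(\ell)$.
So $i$ is dependent with probability less than $1/N$, and we may fix $u$ so that no $i$ is dependent.

\medskip
\noindent\underline{Step 2}: constructing an erasure.
Write $u=y_1\cdots y_{N\ell}$ with $y_j\in Y$, and let
\[
  w=y_1c\,y_2c^2\cdots y_{N\ell}c^{N\ell}\in L.
\]
Let the cell $w_i$ consist of the factors $y_jc^j$ that come from $u_i$.
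Each word $y_jc^jy_{j+1}$ occurs only once in $w$, so a minor word contains at most one letter of $Y$.
Take the chain $(U_t)$ from Lemma~\ref{lem:chain}, and put $S_t=U_t^\flat$.
Each $S_t$ is a union of at most $k$ intervals, and $|S_{t-1}\setminus S_t|\leq k$.

Fix $t$, and call a cell \emph{cut} if it contains an endpoint of one of the intervals of $U_t$ in Lemma~\ref{lem:chain}(\ref{item:splice}).
At most $2k$ cells are cut.
Suppose that $i\in S_t$ and $i'\notin S_t$, and that neither $w_i$ nor $w_{i'}$ is cut.
Then $w_i$ lies inside one of these intervals, and $w_{i'}$ is disjoint from $U_t$.
Take the word of $L$ provided by Lemma~\ref{lem:chain}(\ref{item:splice}), delete every $c$, and permute the result cyclically so that it begins with $u_i$.
It still represents $1$, and $u_i$ is followed by at most $k+1$ factors of $u$ that avoid $u_i$ and $u_{i'}$, interleaved with at most $k$ letters of $Y$.
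Thus $i$ is dependent, contrary to Step~1.

Hence at most $2k$ matched pairs have exactly one member in $S_t$.
All other pairs contribute zero to $e(S_t)$, so $|e(S_t)|\leq2k$.
Therefore $(S_t)$ is a $2k$-erasure of $e$, a contradiction.
\end{proof}

\end{document}
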